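\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\nat}{\mathtt{N}}
\newcommand{\PCF}{\mathrm{PCF}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\Full}{\mathsf{S}}
\newcommand{\Ct}{\mathsf{Ct}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pure}[1]{\overline{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\caseof}[2]{\mathtt{case}\;#1\;\mathtt{of}\;(#2)}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\vbot}{\vec{\bot}}

\begin{document}

\title[The exact recursion hierarchy for PCF]{The exact recursion hierarchy for PCF,\\ and its analogue for total functionals}
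\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fixed point operators and G\"odel recursors are definable in PCF, up to observational equivalence, from any given set of such operators. In particular, $Y_\sigma$ is definable from $Y_\tau$ if and only if $\sigma$ is a retract of $\tau$, so the fixed point operators form a strict hierarchy of order type $\varepsilon_0$. Moreover, primitive recursion at a type is never definable from general recursion at that same type. This sharpens Longley's theorem that the hierarchy by type levels is strict. We also prove that the hierarchy by levels is strict for Kleene computation on total functionals, over both the full and the continuous type structure, as Longley conjectured.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relative strength of the fixed point operators $Y_\sigma:(\sigma\to\sigma)\to\sigma$ of Plotkin's language $\PCF$ \cite{Plotkin}, taken with call-by-name evaluation and one base type $\nat$. Every type has the form $\sigma_1\to\cdots\to\sigma_r\to\nat$, which we write as $\sigma_1,\ldots,\sigma_r\to\nat$. Its \emph{level} is the least natural number exceeding the levels of its \emph{argument types} $\sigma_l$. The pure types are $\pure0=\nat$ and $\pure{k+1}=\pure k\to\nat$.

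Let $\PCF_k$ be the fragment that has $Y_\sigma$ only for $\sigma$ of level at most $k$. Answering a question of Berger \cite{Berger}, Longley \cite{Strict} proved that $Y_{\pure{k+1}}$ is not definable in $\PCF_k$ up to observational equivalence, even with first-order oracles. Within a level he separated certain types whose widths differ by two, but left open, for instance, whether $Y_{\nat,\nat\to\nat}$ is definable from $Y_{\nat\to\nat}$. He raised the problem of a finer classification, and conjectured that his theorem has an analogue for Kleene's computable total functionals \cite[Sections 7.3, 7.4]{Strict}. We settle both matters.

Define the \emph{rank} of a type to be the ordinal
\[ |\sigma_1,\ldots,\sigma_r\to\nat| ~=~ \omega^{|\sigma_1|\oplus\cdots\oplus|\sigma_r|}\;, \]
where $\oplus$ is the natural sum; thus $|\nat|=1$. It is known that $\sigma$ is a retract of $\tau$ exactly when $|\sigma|\le|\tau|$ \cite{Encod}. Our first main result says that this is also exactly when $Y_\sigma$ is definable from $Y_\tau$, even if all the recursors $\rec_\rho$ of System~T are available. The next rank after that of $\sigma$ belongs to $\nat\to\sigma$, and we find two strict increases of power within this single step:
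\[ \{Y_\sigma\} ~<~ \{Y_\sigma,\rec_\sigma\} ~<~ \{Y_{\nat\to\sigma}\}\;. \]

To see why $Y_\sigma$ should fail to define $\rec_\sigma$, consider the task of computing
\[ g_0\,(g_1\,(\cdots(g_{n-1}\,\bot)\cdots))\,\vec x \qquad\qquad (g_i:\sigma\to\sigma) \]
uniformly in $n$. When $g_i$ consults its first argument, it supplies new values for $\vec x$, and these must be delivered unevaluated to $g_{i+1}$. A recursive call of type $\sigma$ has just enough room to carry them, and no room for the counter $i$ as well. We shall deduce that any one recursively defined value can make the delivery for at most one $i$. A counting argument then bounds $n$ in terms of the program text.

Our second main result concerns Kleene's notion of computation, in which an input may be applied only to total arguments. Here numbers can be coded into functions, so a counter costs nothing and the preceding obstacle disappears. We show nonetheless that $\PCF_k$ cannot compute the total recursor $\rec_{\pure{k+1}}$, either over the full type structure or over the continuous functionals. The proof constructs elements of type $\pure k$ that cannot be transmitted through lower types, and forces a program to handle arbitrarily many of them in nested scopes.

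Section~\ref{sec-back} supplies the definitions and states the two theorems. Section~\ref{sec-paths} sets up the tracking of calls on which both proofs rest. Section~\ref{sec-room} makes precise the idea that a type has no room to spare. The first theorem is proved in Section~\ref{sec-SF} and the second in Section~\ref{sec-total}. Section~\ref{sec-related} discusses earlier work and remaining questions.

\section{Background}\label{sec-back}

\subsection{Sublanguages of PCF}

We follow the conventions of \cite[Section 2]{Strict}. Besides the $Y_\sigma$, the constants of $\PCF$ are the numerals, $\mathit{suc}$, $\mathit{pre}$ and $\mathit{ifzero}$. A superscript $\Omega$ indicates the addition of a constant for every partial function $\N\rightharpoonup\N$.

The set $\SF(\sigma)$ of \emph{sequential functionals} consists of the closed $\PCF^\Omega$ terms of type $\sigma$ modulo observational equivalence. We have $\SF(\nat)=\N_\bot$. By Milner's context lemma \cite{Milner}, elements of higher type are monotone functions, and the observational order $\preceq$ is the pointwise one. We write $\bot,0,1,\ldots$ also for constant functions of any type. We shall use \emph{syntactic continuity}: a terminating program keeps its value when constants $Y_\rho$ are replaced by $\lambda f.f^p\bot$, provided $p$ is large enough.

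The recursor $\rec_\sigma:\sigma\to(\nat\to\sigma\to\sigma)\to\nat\to\sigma$ is given by
\begin{equation}\label{eq-rec}
\lambda fg.\;Y_{\nat\to\sigma}\bigl(\lambda r\,n\,\vec x.\;\mathit{ifzero}\;n\;(f\vec x)\;(g\,(\mathit{pre}\,n)\,(r(\mathit{pre}\,n))\,\vec x)\bigr)\;,
\end{equation}
so that $\rec_\sigma\,f\,g\,0=f$ and $\rec_\sigma\,f\,g\,(n+1)=g\,n\,(\rec_\sigma\,f\,g\,n)$. Let $\mathcal Y,\mathcal R$ be sets of types with $\nat\in\mathcal Y$. The language $\PCF[\mathcal Y,\mathcal R]$ has $Y_\tau$ only for $\tau\in\mathcal Y$, and has a constant $\rec_\rho$ for each $\rho\in\mathcal R$. An element of $\SF$ is \emph{definable} in a language if a closed term of that language denotes it.

\begin{thm}\label{thm-A}
Let $\mathcal L$ be $\PCF[\mathcal Y,\mathcal R]$ or $\PCF^\Omega[\mathcal Y,\mathcal R]$, and let $\sigma$ be any type.
\begin{enumerate}
\item $Y_\sigma$ is definable in $\mathcal L$ iff $|\sigma|\le|\tau|$ for some $\tau\in\mathcal Y$.
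\item $\rec_\sigma$ is definable in $\mathcal L$ iff $|\sigma|<|\tau|$ for some $\tau\in\mathcal Y$, or $|\sigma|\le|\rho|$ for some $\rho\in\mathcal R$.
\end{enumerate}
\end{thm}

\subsection{Ranks and retractions}

The following facts can be read off from Cantor normal forms. The ranks are the ordinals $\omega^\alpha$ with $\alpha<\varepsilon_0$. Two ranks are compared by listing the ranks of the argument types in non-increasing order and comparing the lists lexicographically. Types have equal rank iff they differ only by hereditary permutation of arguments. A type of lower level has lower rank. Finally, $|\nat\to\sigma|=|\sigma|\cdot\omega$ is the least rank above $|\sigma|$.

Thus Theorem~\ref{thm-A} contains the main theorem of \cite{Strict}, and yields:

\begin{cor}
Under relative definability, the operators $Y_\sigma$ form a hierarchy of order type $\varepsilon_0$. Two of them are interdefinable iff their types differ only by hereditary permutation of arguments. The same holds for the recursors $\rec_\sigma$.
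\end{cor}

The positive half of Theorem~\ref{thm-A} comes from the easy direction of the classification in \cite{Encod}, whose proof we include.

\begin{prop}\label{prop-retract}
If $|\sigma|\le|\tau|$, then $\sigma$ is a retract of $\tau$ in $\SF$ by means of $Y$-free $\PCF$ terms.
\end{prop}

\begin{proof}
Types of equal rank are isomorphic, and we identify them. We show by induction on $|\tau|$ that any finite product of types of rank below $|\tau|$ is a retract of $\tau$. By the induction hypothesis it suffices to treat a power of one such type $\sigma$, and such a power is a retract of $\nat\to\sigma$. Write $\sigma=\vec\alpha,\vec\beta\to\nat$ and $\tau=\vec\alpha,\gamma,\vec\delta\to\nat$, where each $|\beta_i|<|\gamma|$. The product of $\nat$ and the $\beta_i$ is a retract of $\gamma$: if $\gamma=\nat$ then $\vec\beta$ is empty, and otherwise the induction hypothesis applies. Hence $\nat\to\sigma$ is a retract of $\tau$.
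\end{proof}

If $e:\sigma\to\tau$ and $d:\tau\to\sigma$ satisfy $d\circ e=\mathit{id}$, then $d\bot=\bot$, and so
\[ Y_\sigma\,h=d\,(Y_\tau(e\circ h\circ d))\;,\qquad
\rec_\sigma\,f\,g\,n=d\,(\rec_\tau\,(ef)\,(\lambda j.\,e\circ gj\circ d)\,n)\;. \]
Together with (\ref{eq-rec}), this proves the `if' parts of Theorem~\ref{thm-A}.

\subsection{Well-founded terms}

We work in a slightly larger calculus. From now on, \emph{terms} are generated inductively from variables, numerals, $\bot:\nat$, the $Y_\sigma$, and uninterpreted typed constants called \emph{symbols}. The constructors are application, abstraction and $\caseof{N}{j\Rightarrow N_j}$, where $N,N_0,N_1,\ldots$ and the result are \emph{ground}, that is, of type $\nat$. A term is thus a well-founded, countably branching tree. The first-order constants of $\PCF^\Omega$ are read as abbreviations for the evident $\mathtt{case}$ terms. A \emph{closed} term has no free variables, but may contain symbols. We write $[N=p]$ for the $\mathtt{case}$ term that returns $0$ if $N$ returns $p$, and diverges otherwise.

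Evaluation contexts are given by $E::=[-]\mid E\,N\mid\caseof{E}{j\Rightarrow N_j}$. The reduction rules, applicable in any such context, are
\[ (\lambda u.P)Q\red P[u\mapsto Q],\quad Y_\sigma Q\red Q(Y_\sigma Q),\quad
\caseof{n}{j\Rightarrow N_j}\red N_n,\quad \bot\red\bot . \]

Recall that $\SF$ is the extensional quotient of the model of nested sequential procedures, or PCF B\"ohm trees \cite{AC,LN}, and that this model is closed under $\mathtt{case}$. So given a valuation $\nu$ of the symbols in $\SF$, each closed term $N$ has a value $\sem N_\nu$ in $\SF$. This is compositional, monotone in $\nu$ and invariant under reduction, and evaluation contexts preserve $\bot$. \emph{Adequacy} holds: a closed ground term without symbols has value $n$ iff it reduces to $n$. For $\PCF^\Omega$ this is \cite[Theorem 7.1.16]{LN}. It passes to our terms because both the procedure and the reduction behaviour of a term are the limits of those of its finite truncations.

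\emph{Normal forms} $P$ are generated inductively by
\[ P::=\lambda\vec u.L\;,\qquad L::=n\mid\bot\mid h\,\vec P\mid\caseof{L}{j\Rightarrow L_j}\;, \]
where $L$ is ground and $h$ is a variable, a symbol or some $Y_\sigma$. Every term has a normal form with the same value and no new constants, obtained by $\beta\eta$-conversion as in Tait \cite{Tait}. Indeed, the result of substituting one normal form for a variable $u$ in another can be normalized, by induction on the type of $u$ with a side induction on the latter term. The general case follows by induction on terms. A finite $\PCF^\Omega$ term, with or without symbols, has a normal form of \emph{finite height}: normalize first and expand the abbreviations afterwards.

\subsection{Kleene computation}

Let $A$ be either the full set-theoretic type structure $\Full$ over $\N$, or the structure $\Ct$ of Kleene--Kreisel total continuous functionals. Regard the elements of $A$ as symbols. Let $\Downarrow$ be the least relation between closed ground terms and numbers such that:
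\begin{itemize}
\item $n\Downarrow n$;
\item if $N\red N'$ and $N'\Downarrow n$, then $N\Downarrow n$;
\item if $c\in A$, each $P_l$ represents some $a_l\in A$, $c(\vec a)=p$ and $E[p]\Downarrow n$, then $E[c\vec P]\Downarrow n$.
\end{itemize}
Here $P$ \emph{represents} $a$ if $P\,\vec b\Downarrow a(\vec b)$ for all full argument lists $\vec b$ from $A$. The relation $\Downarrow$ is single-valued.

The third clause is Kleene's scheme S8, and the $Y_\sigma$ take the place of his S9 \cite{Kleene}. The clauses depend only on the B\"ohm tree of a term: they are the usual interpretation of sequential procedures in a total type structure \cite[Section 6.2]{LN}. In particular they are invariant under $\beta\eta$-conversion \cite[Theorem 6.1.18]{LN}.

Longley's conjecture speaks of restricting S9 to level $k$, without giving a formal definition. We take this restriction to be $\PCF_k$ under the above semantics. Thus the object defined by a recursion has level at most $k$, while its definition may involve parameters of any level.

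\begin{thm}\label{thm-B}
Let $A$ be $\Full$ or $\Ct$, and let $k\ge1$. The total recursor $\rec_{\pure{k+1}}\in A$ is represented by a closed term of $\PCF_{k+1}$, but by no closed term of $\PCF^\Omega_k$.
\end{thm}

The positive statement is witnessed by (\ref{eq-rec}), by induction on the numerical argument.

\section{Tracking calls through a computation}\label{sec-paths}

A \emph{call} is a closed ground term $c\vec P$ headed by a symbol. A closed ground term that is neither a numeral nor reducible is uniquely of the form $E[c\vec P]$, and we say that it \emph{makes} this call. A \emph{path} is a sequence of closed ground terms, each obtained from its predecessor by one of the following steps:
\begin{itemize}
\item a reduction;
\item an \emph{answer}, from $E[c\vec P]$ to $E[p]$ for some number $p$;
\item an \emph{entry}, from $E[c\vec P]$ to $P_l\,\vec d$ for some $l$ and some list $\vec d$ of symbols.
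\end{itemize}
Each occurrence of a symbol, unless it has just been supplied by an entry, is a copy of a unique \emph{ancestor} in the preceding term. If the head of a call can be traced back in this way to the first term, we call the occurrence reached its \emph{origin}.

A subterm is \emph{active} if it fills the hole of an evaluation context. Inspection of the steps gives the following principle.
\begin{quote}
$(*)$ If a closed subterm containing an ancestor of a later call is not active, then the next term contains an unchanged copy of it, which contains the next ancestor.
\end{quote}

We always take the bound variables of a normal form to be distinct. The \emph{scope} of a subterm is the list of variables bound above it, outermost first. A variable $f$ bound as in $Y_\rho(\lambda f.P)$ is a \emph{recursion variable}, and we write $\mu_f$ for this subterm $Y_\rho(\lambda f.P)$. An \emph{environment} for a subterm is a substitution $\theta$ of closed terms for the variables of its scope, such that $\theta(f)=\mu_f\theta$ for every recursion variable $f$ among them.

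\begin{lem}\label{lem-trace}
Let $N$ be a subterm of a closed normal form, and $\theta$ an environment for $N$. Suppose that a path starts from a term containing $N\theta$, and ends by making a call whose origin is an occurrence $o$ in $N$ itself. Then $\theta$ extends to an environment $\theta'$ for $o$ with the following properties.
\begin{enumerate}
\item For each ground subterm $L$ of $N$ containing $o$, the path passes through a term $E[L\theta']$ in which the displayed $L$ descends from the original one, and has the ancestor of the final call at $o$. In particular, the final call is $L\theta'$ if $L$ is headed by $o$.
\item If such an $L$ has the form $c\vec P$ with $c$ a symbol, and $o$ lies in $P_l=\lambda\vec u.L'$, then the next step is an entry into this argument with the symbols $\theta'(\vec u)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the last term, all subterms containing the head of the call are active. So by $(*)$, any closed subterm containing an ancestor persists until it becomes active.

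We walk from the root of $N$ down to $o$, moving forward along the path and maintaining a closed instance of the current subterm that contains the ancestor. At a ground subterm we first wait until its instance is active, which gives (i). If it is a call with $o$ in an argument, only an entry into that argument preserves the ancestor.

At an application or a $\mathtt{case}$ we pass to the child containing $o$. At an abstraction $\lambda u.P$ we wait until its instance is active. It is then applied to a closed term $Q$, the next step is a $\beta$-reduction, and we put $\theta'(u)=Q$. For the variables $\vec u$ in (ii), these terms $Q$ are the symbols of the entry.

A subterm $\mu_f=Y_\rho(\lambda f.P)$ is treated as a unit. Once its instance is active, the next two steps unfold it and substitute it for $f$. The ancestor then lies either in the exposed instance of $P$, outside the substituted copies, or in one of those copies. In the second case we have the same closed instance of $\mu_f$ again, and we repeat. Since the path is finite, the first case eventually occurs, and we continue in $P$ with $\theta'(f)=\mu_f\theta'$.
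\end{proof}

The \emph{run} of a closed ground term is the maximal path from it that makes no entries and answers every call with $0$.

\begin{lem}\label{lem-run}
Let $\nu$ be a valuation in $\SF$ such that $\nu(c)\preceq0$ for every symbol $c$ called in the run of $N$. Then $\sem N_\nu=n$ iff the run ends in $n$ and all its calls have value $0$ under $\nu$. In that case every term of the run has value $n$ under $\nu$.
\end{lem}

\begin{proof}
Each call has value $0$ or $\bot$. In the first case answering it preserves the value of the whole term, and in the second the whole term has value $\bot$. It remains to see that the run is finite if $\sem N_\nu\ne\bot$. Replace the symbols that are called by $\lambda\vec u.0$, and the others by terms denoting their values. By monotonicity and adequacy the resulting term reduces to a numeral, and its reduction simulates the run.
\end{proof}

\section{Faithful encodings leave no spare room}\label{sec-room}

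In this section we show that a type cannot be encoded in types of lower rank, and that an encoding in a type of equal rank must consult the encoded object before doing anything else. For the sake of the induction, we ask the encoding to be correct only on finitely many inputs.

\begin{defi}
Let $\sigma=\sigma_1,\ldots,\sigma_r\to\nat$. For $a\in\SF(\sigma_l)$, let $a^{(l)}$ be the argument list with $a$ in place $l$ and $\bot$ elsewhere.
\begin{enumerate}
\item The \emph{tests} for $\sigma$ are defined by induction on $\sigma$. They are the pair $(0,\vbot)$ and the pairs
\[ \bigl(\,\lambda\vec y.\,[\,y_l\,\vec u=a\,\vec u\,]\,,\;a^{(l)}\bigr)\;, \]
where $1\le l\le r$ and $(a,\vec u)$ is either a test for $\sigma_l$ or the pair $(1,\vbot)$.
\item An element $h\in\SF(\sigma\to\sigma)$ is \emph{faithful} if $h\,\bot\,\vbot=\bot$, and $h\,z\,\vec a=0$ for every test $(z,\vec a)$.
\item An element $t\in\SF(\sigma\to\rho)$ is \emph{eager} if $t\,\bot\,\vbot=\bot$ and $t\,0\,\vbot\ne\bot$.
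\end{enumerate}
\end{defi}

There are finitely many tests $(z,\vec a)$ for $\sigma$, and each satisfies $z\preceq0$ and $z\,\vec a=0$.

\begin{thm}\label{thm-room}
Suppose that $h=\lambda z.\,e\,(t_1z)\cdots(t_mz)$ is faithful, where $e\in\SF$, $t_j\in\SF(\sigma\to\rho_j)$ and $|\rho_j|\le|\sigma|$ for each $j$. Then there is a $j$ such that $|\rho_j|=|\sigma|$ and $t_j$ is eager.
\end{thm}

\begin{proof}
We use induction on $\sigma=\sigma_1,\ldots,\sigma_r\to\nat$, numbering the arguments so that $|\sigma_1|\ge\cdots\ge|\sigma_r|$. By the rank of a variable we mean that of its type.

By syntactic continuity, the $t_j$ have $Y$-free approximants for which $h$ still passes all tests, and for which the values $t_j\bot\vbot$ are unchanged. If such an approximant is eager, so is $t_j$. We may therefore assume that $t_j\,z$ is given by a closed $Y$-free normal form $T_j$, whose only symbol $\mathsf z$ stands for $z$. Take symbols $\vec{\mathsf x}$ of the types $\vec\sigma$, and write $\sem{-}_{z,\vec a}$ for the value under $\mathsf z\mapsto z$, $\vec{\mathsf x}\mapsto\vec a$. We let $e$ stand also for a term denoting it.

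Consider the run of $e\,T_1\cdots T_m\,\vec{\mathsf x}$. By Lemma~\ref{lem-run} and the test $(0,\vbot)$, it ends in $0$, calls only $\mathsf z$, and consists of terms with value $0$ under $(0,\vbot)$. Since $h\bot\vbot=\bot$, it makes at least one call. Fix such a call, with origin in $T_j=\lambda\vec b.L$, say. By Lemma~\ref{lem-trace} it has the form $(\mathsf z\vec P)\theta$, where $\mathsf z\vec P$ is a subterm of $L$ with scope $\vec b,\vec w$. For $v$ in this scope and $1\le l\le r$, define elements of $\SF$ by
\[ h_l\,a=\sem{P_l\theta}_{0,a^{(l)}}\;,\qquad t_{v,l}\,a=\sem{\theta(v)}_{0,a^{(l)}}\qquad(a\in\SF(\sigma_l))\;. \]
Note that $h_l$ factors through the $t_{v,l}$, by way of the term $P_l$ with $\mathsf z$ set to $0$.

\smallskip
\emph{Claim 1: each $h_l$ is faithful.}
Let $(a,\vec u)$ be a test for $\sigma_l$ or the pair $(1,\vbot)$, and let $(z,a^{(l)})$ be the associated test for $\sigma$. By Lemma~\ref{lem-run} our call has value $0$ under $(z,a^{(l)})$. This says that $\sem{P_l\theta}_{z,a^{(l)}}\,\vec u=a\vec u$. Since $z\preceq0$, we get $h_l\,a\,\vec u=a\vec u$. So $h_l$ passes all tests. Moreover $h_l\,0\,\vbot=0$ and $h_l\,1\,\vbot=1$, whence $h_l\bot\vbot=\bot$.

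\smallskip
\emph{Claim 2: if $t_{v,l}$ is eager, then $\sem{\theta(v)}_{0,\vec a}=\bot$ whenever $a_l=\bot$.}
Consider the run of $\theta(v)\,\vec c$, with $\vec c$ fresh symbols. Since $t_{v,l}\,0\,\vbot\ne\bot$, it terminates and calls only $\mathsf z$ and $\mathsf x_l$. Since $t_{v,l}\bot\vbot=\bot$, it does call $\mathsf x_l$. Now Lemma~\ref{lem-run} gives the value $\bot$ whenever $\mathsf z\mapsto0$ and $\mathsf x_l\mapsto\bot$, whatever the values of the other symbols.

\smallskip
\emph{Claim 3: each $w\in\vec w$ has lower rank than some $b\in\vec b$ with $\sem{\theta(b)}_{0,\vbot}\ne\bot$.}
The variable $w$ is bound at the head of an argument of some subterm $u\vec Q$, and this argument contains the origin of our call. A run makes no entries, so $u$ is not $\mathsf z$ by Lemma~\ref{lem-trace}(ii). Thus $u$ is a variable earlier in the scope, of greater rank than $w$. By Lemma~\ref{lem-trace}(i) the run passes through some $E[(u\vec Q)\theta]$, so $\sem{\theta(u)}_{0,\vbot}\ne\bot$. If $u\in\vec b$ we are done, and otherwise we repeat the argument with $u$.

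\smallskip
We now choose distinct variables $b_1,\ldots,b_r$ from $\vec b$ such that $b_l$ has rank $|\sigma_l|$ and $t_{b_l,l}$ is eager. Suppose that $b_1,\ldots,b_{l-1}$ have been chosen. Since $|\rho_j|\le|\sigma|$, the natural sum of the ranks of the unchosen members of $\vec b$ is at most $|\sigma_l|\oplus\cdots\oplus|\sigma_r|$, which is less than $|\sigma_l|\cdot\omega$. So each unchosen member has rank at most $|\sigma_l|$.

By Claim~2, the chosen variables have value $\bot$ under $(0,\vbot)$. Claim~3 therefore shows that every $w\in\vec w$ has rank below $|\sigma_l|$. Claim~2 also shows that $t_{b_i,l}=\bot$ for $i<l$, so $h_l$ factors through the $t_{v,l}$ for the remaining variables $v$ alone. By Claim~1 and the induction hypothesis, one of these $v$ has rank $|\sigma_l|$ and $t_{v,l}$ eager. It cannot belong to $\vec w$, and we take it as $b_l$.

At the end of this process, the inequality $|\rho_j|\le|\sigma|$ forces $b_1,\ldots,b_r$ to exhaust $\vec b$, and $|\rho_j|=|\sigma|$. By Lemma~\ref{lem-trace}(i), our run passes through some $E[L\theta]$, and the chosen call is made while $L\theta$ is being evaluated. All the $\theta(b_l)$ have value $\bot$ under $(0,\vbot)$, so
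\[ t_j\,0\,\vbot=\sem{L\theta}_{0,\vbot}\ne\bot\;. \]
Since the run of $L\theta$ makes a call, Lemma~\ref{lem-run} gives $t_j\bot\vbot\preceq\sem{L\theta}_{\bot,\vbot}=\bot$. Thus $t_j$ is eager. The argument includes the base case $r=0$.
\end{proof}

\section{Definability in the sequential functionals}\label{sec-SF}

Fix a type $\sigma$, symbols $g_0,g_1,\ldots$ of type $\sigma\to\sigma$, and symbols $\vec x$ of the argument types of $\sigma$. A valuation of the $g_j$ is a sequence $G=(G_j)$ in $\SF(\sigma\to\sigma)$. Call it \emph{$i$-trivial} if $G_j=0$ for all $j<i$. Let $H^i$ be the $i$-trivial valuation with $H^i_j=\bot$ for $j\ge i$, so that $H^0\preceq H^1\preceq\cdots$. We also fix a length $n\le\omega$.

\begin{defi}
A closed term $R:\sigma$ whose symbols are among the $g_j$ is \emph{$i$-correct} if
\[ \sem R_G\succeq G_i(G_{i+1}(\cdots(G_m\bot)\cdots)) \]
whenever $G$ is $i$-trivial and $i\le m<n$.
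\end{defi}

Part (i) of the next lemma adapts the masking argument of \cite[Section 5]{Strict}. Part (ii) shows that a closed term of type $\sigma$ can be the source of the relevant call for only one value of $i$.

\begin{lem}\label{lem-step}
Suppose that $i<n$ and $R$ is $i$-correct. Then the run of $R\,\vec x$ makes a call $g_i\,R'\,\vec O$, and every such call has the following properties.
\begin{enumerate}
\item $R'[\vec x\mapsto\vbot]$ is $(i+1)$-correct.
\item If the origin of the call lies in a closed subterm $T:\rho$ of $R$ with $|\rho|\le|\sigma|$, then $|\rho|=|\sigma|$, and $i+1$ is the least $j$ such that $\sem T_{H^j}\,\vbot\ne\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{lem-run} throughout. Since $\sem R_{H^{i+1}}\vbot=0$, the run ends in $0$ and calls only symbols among $g_0,\ldots,g_i$. If it did not call $g_i$, the value would remain $0$ on changing $H^{i+1}_i$ to the constant $1$, contrary to correctness.

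(i) Let $G$ be $(i+1)$-trivial, and suppose that $G_{i+1}(\cdots(G_m\bot)\cdots)\,\vec a=p\in\N$, where $i<m<n$. Let $G'$ agree with $G$ except that $G'_i=\lambda F\vec y.\,[F\vec a=p]$. Then $G'$ is $i$-trivial, so $\sem R_{G'}\vbot=0$. As $G'_0,\ldots,G'_i\preceq0$, our call has value $0$ under $G'$ and $\vec x\mapsto\vbot$. This says that $\sem{R'[\vec x\mapsto\vbot]}_{G'}\,\vec a=p$. Since $G'\preceq G$, the same holds under $G$.

(ii) Write $R=R^-[v\mapsto T]$, where $v$ marks the given occurrence of $T$. For $z\in\SF(\sigma)$, let $G^z$ agree with $H^i$ except that $G^z_i=\lambda F.z$. Put
\[ t\,z=\sem T_{G^z}\;,\qquad e=\sem{\lambda v.R^-}_{H^{i+1}}\;,\qquad h=e\circ t\;. \]
If $z\preceq0$ then $G^z\preceq H^{i+1}$, so $h\,z\succeq\sem R_{G^z}\succeq z$. Hence $h$ passes all tests.

Next, rename the occurrences of $g_i$ within $T$ to a fresh symbol $g'$. The run is unchanged apart from this renaming, and now calls $g'$. Giving $g'$ and $\vec x$ the value $\bot$, and the $g_j$ their values in $H^{i+1}$, we find that $h\bot\vbot=\bot$. So $h$ is faithful. By Theorem~\ref{thm-room}, $|\rho|=|\sigma|$ and $t$ is eager. As $G^\bot=H^i$ and $G^0=H^{i+1}$, this is what was required.
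\end{proof}

\begin{thm}\label{thm-bound}
Let $M$ be a $0$-correct normal form containing no fixed point constant other than $Y_\sigma$. Then $n$ is finite. If $M$ has finite height $\delta$, then $n<(\delta+1)\,2^\delta$.
\end{thm}

\begin{proof}
The recursion variables of $M$ have type $\sigma$. The type of any other bound variable is obtained from $\sigma$ by passing one or more times to an argument type, so it has rank below $|\sigma|$.

For each finite $i\le n$ we construct a subterm $R_i:\sigma$ of $M$ and an environment $\theta_i$ for it, involving no symbols but the $g_j$, such that $R_i\theta_i$ is $i$-correct. Start with $R_0=M$. Given $R_i,\theta_i$ with $i<n$, choose a call to $g_i$ in the run of $(R_i\theta_i)\,\vec x$.

The origin of this call lies either in $R_i$ itself or in a copy of some $\theta_i(v)$. In the second case, Lemma~\ref{lem-step}(ii) shows that $v$ is a recursion variable, so $\theta_i(v)=\mu_v\theta_i$. The origin then lies either in $\mu_v$ itself, or in a copy of $\theta_i(v')$ for some $v'$ earlier in the scope. Repeating this reasoning, we find a subterm $N\theta_i$ of $R_i\theta_i$ with the origin in $N$ itself, where either
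\begin{itemize}
\item $N=R_i$, in which case we call the step a \emph{descent}; or
\item $N=\mu_f$, where $f$ is the $p$th recursion variable in the scope of $R_i$, in which case we call it a \emph{$p$-jump}.
\end{itemize}
Apply Lemma~\ref{lem-trace} to $N$ and the restriction of $\theta_i$ to the scope of $N$. The call has the form $(g_i\,R_{i+1}\,\vec O)\theta'$ for a subterm $g_i\,R_{i+1}\,\vec O$ of $N$. Let $\theta_{i+1}$ be $\theta'$ with $\vec x$ replaced by $\vbot$. This is again an environment, and $R_{i+1}\theta_{i+1}$ is $(i+1)$-correct by Lemma~\ref{lem-step}(i).

We now count the $n$ steps of this construction. A descent leads to a proper subterm. If the scope has a $p$th recursion variable, then both this variable and the term substituted for it are unchanged by a descent, and by a $q$-jump with $q\ge p$. For $q=p$, this is because $\theta'(f)=\mu_f\theta'=\mu_f\theta_i=\theta_i(f)$.

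On the other hand, if step $i$ is a jump by way of $f$, then the term $\theta_i(f)$ determines $i$, by Lemma~\ref{lem-step}(ii). It follows that between any two $p$-jumps there is a $q$-jump with $q<p$. By induction on $p$, there are at most $2^{p-1}$ $p$-jumps in all.

If $M$ has height $\delta$, there are therefore at most $2^\delta-1$ jumps, and at most $\delta$ consecutive descents. This gives the stated bound.

Finally, suppose that $n=\omega$. Since $M$ is well-founded, there are infinitely many jumps. For each $p$, all sufficiently late jumps are $q$-jumps with $q>p$. So from some point on, the scope has a fixed $p$th recursion variable $f_p$. But then $\mu_{f_1},\mu_{f_2},\ldots$ is an infinite descending chain of subterms of $M$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Only the `only if' parts remain.

(ii) Suppose that $\rec_\sigma$ is definable in $\mathcal L$, although $|\tau|\le|\sigma|$ for all $\tau\in\mathcal Y$ and $|\rho|<|\sigma|$ for all $\rho\in\mathcal R$. By the `if' parts, $\rec_\sigma$ is denoted by a $\PCF^\Omega$ term $Q$ whose only fixed point constant is $Y_\sigma$. Take a normal form of finite height for $Q\,\bot\,g\,v$, where $g,v$ are variables. For a finite $n$, replace $v$ by $n$, and replace each subterm $g\,J\,R\,\vec O$ by
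\[ \caseof{J}{j\Rightarrow g_{n-1-j}\,R\,\vec O}\;, \]
with $\bot$ in the branches $j\ge n$. The resulting normal form has value $G_0(\cdots(G_{n-1}\bot)\cdots)$ under any $G$, so it is $0$-correct for the length $n$. Its height is bounded independently of $n$. For large $n$ this contradicts Theorem~\ref{thm-bound}.

(i) Suppose that a term of $\mathcal L$ defines $Y_\sigma$, although all types in $\mathcal Y$ have rank below $|\sigma|$. Let $\tau$ have greatest rank among $\nat$ and the finitely many types whose fixed point constants occur in this term. Then $|\nat\to\tau|\le|\sigma|$. By the `if' parts, the functional
\[ \Phi=\lambda g.\;Y_{\nat\to\tau}\,(\lambda f\,j.\;g\,j\,(f(\mathit{suc}\,j)))\;0 \]
is definable from $Y_\tau$, recursors and oracles. In such a definition, replace each recursor by the well-founded $Y$-free term
\[ \lambda f\,g\,v\,\vec y.\;\caseof{v}{j\Rightarrow F_j\,\vec y}\;,\qquad\text{where } F_0=f,\quad F_{j+1}=g\,j\,F_j\;. \]
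Apply the result to $\lambda v\,F\,\vec y.\,\caseof{v}{j\Rightarrow g_j\,F\,\vec y}$, with symbols $g_j:\tau\to\tau$, and normalize. Under any $G$, the value of this normal form dominates every $G_0(\cdots(G_m\bot)\cdots)$. It is therefore $0$-correct for the length $\omega$, contradicting Theorem~\ref{thm-bound} at the type $\tau$.
\end{proof}

\section{Non-definability in the total models}\label{sec-total}

We turn to Theorem~\ref{thm-B}. Valuations now take values in $A$, and $N\nu$ is the result of replacing the symbols of $N$ by their values. If $N\nu\Downarrow p$, we call $p$ the value of $N$ under $\nu$. We can no longer test a program with divergent inputs. Instead we perturb its inputs in ways that it fails to notice.

\subsection{Perturbing a computation}

For $\xi\in\N^\N$, let $\pi_m(\xi)$ be the sequence whose $i$th entry is $\min(\xi(i),m)$ for $i<m$, and $0$ for $i\ge m$. By induction on $q$ we define a \emph{trace} map $\tr:A(\pure q)\to\N^\N$ and a countable set $D_q=\{d^q_0,d^q_1,\ldots\}\subseteq A(\pure q)$. For $q=0$, let $\tr(a)=(a,a,\ldots)$ and $d^0_i=i$. At type $\pure{q+1}$, let
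\[ \tr(a)=(a(d^q_0),a(d^q_1),\ldots)\;,\qquad
D_{q+1}=\{\beta\circ\pi_m\circ\tr\mid m\in\N,\ \beta:\N^\N\to\N\}\;. \]
This set is countable because each $\pi_m$ has finite range. For any continuous $\beta:\N^\N\to\N$, the functional $\beta\circ\tr$ belongs to $A(\pure{q+1})$, for either choice of $A$. We call an element \emph{simple} if it has this form, or is a number, or is the constant $0$ of some type. The elements of $D=\bigcup_qD_q$ are simple, and will be used as symbols denoting themselves.

We write $\beta_m\to\beta$ \emph{at} $\xi$ if there is a neighbourhood of $\xi$ on which, for all large $m$, $\beta_m$ has the constant value $\beta(\xi)$. If $\beta$ is continuous, then $\beta\circ\pi_m\to\beta$ at every point.

Suppose given a closed ground term $N$ and valuations $\nu$ and $\nu_m$ (for all large $m$), where $N$ has a value under $\nu$. Suppose also that certain entries have been designated as \emph{permitted}, including all those that use only symbols from $D$. A path from $N$ is \emph{permitted} if its entries are permitted and each answer is the value of the call under $\nu$. All terms and calls on such a path have values under $\nu$.

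We say that a call $c\vec P$ on a permitted path is \emph{safe} if it has finitely many permitted entries $P_l\vec d$ such that the following holds for all large $m$. If the call has a value under $\nu_m$, and each of these $P_l\vec d$ has the same value under $\nu_m$ as under $\nu$, then the call has the same value under $\nu_m$ as under $\nu$.

For example, suppose that $\nu(c)=\beta\circ\tr$ and $\nu_m(c)=\beta_m\circ\tr$, and that $P\nu$ represents $a$. Then $cP$ is safe provided $\beta_m\to\beta$ at $\tr(a)$, since any initial segment of the trace is determined by finitely many entries. In particular, a call is safe if its head has one and the same simple value under all the valuations.

\begin{lem}\label{lem-stable}
If all calls on permitted paths are safe, then for all large $m$, any value of $N$ under $\nu_m$ equals its value under $\nu$.
\end{lem}

\begin{proof}
We prove this for every term $N'$ on a permitted path, by induction on the derivation of its value under $\nu$. Numerals and reductions are immediate. Let $N'=E[c\vec P]$, where the call has value $p$ under $\nu$. The induction hypothesis applies to $E[p]$ and to the finitely many entries that witness safety. Take $m$ large enough for all of these and for safety itself. If $N'$ has a value under $\nu_m$, then so do the call and these entries. The entries have the same values as under $\nu$, so the call has value $p$. The conclusion for $N'$ now follows from that for $E[p]$.
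\end{proof}

\subsection{Elements that cannot pass through lower types}

\begin{defi}
Let $X$ be a set of symbols. A closed term \emph{uses $X$ only below level $k$} if it has the form $L\theta$, where $L$ contains no symbol from $X$, and $\theta$ substitutes closed terms for variables of level below $k$.
\end{defi}

\begin{lem}\label{lem-descent}
Let $k\ge2$, and suppose that $P:\pure k$ uses the symbol $y:\pure k$ only below level $k$. Let $x:\pure{k-1}$ be a fresh symbol. If a path from $P\,x$, whose entries use neither $x$ nor $y$, ends by making a call $y\,P'$, then $P'$ uses $x$ only below level $k-1$.
\end{lem}

\begin{proof}
We show that every term on the path has a closed subterm $K\theta$ of level below $k$ such that $K$ contains the ancestor of the final call, $K$ does not contain $x$, and $\theta$ substitutes closed terms for variables of level below $k-1$. By hypothesis this holds for the first term, with $\theta$ empty.

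If $K\theta$ is not active, it survives the next step by $(*)$. If it is active, it is applied to closed arguments of level below $k-1$. By applying $K$ to new variables and extending $\theta$, we may assume that $K$ is ground. We may also assume that no $\theta(v)$ is a numeral, by moving such numerals into $K$. There are now three cases.
\begin{itemize}
\item $K$ has a redex, or an application of a symbol, in evaluation position. Then the next step can be performed on $K$ itself, and the result serves as the new $K$.
\item $K=E[v\vec Q]$ for a variable $v$, and the ancestor lies in some $Q_l$. Then $Q_l\theta$ is a subterm of the required kind. It is not active, so it survives the step.
\item $K=E[v\vec Q]$, and the ancestor lies in $E$. The next step is not an entry, since that would discard the ancestor. So it replaces $(v\vec Q)\theta$ by some closed ground term $S$. We take $E[v']$ as the new $K$, and extend $\theta$ by $v'\mapsto S$. This is allowed because $0<k-1$.
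\end{itemize}
In the last term $K\theta$ is active. After the same adjustments we have $K=E[y\,Q]$ and $P'=Q\theta$, as required.
\end{proof}

\begin{lem}\label{lem-generic}
Let $k\ge1$ and $s\in\N$, and let $y_0,\ldots,y_n$ be symbols of type $\pure k$. Let $\mathcal F$ be a countable set of pairs $(j,P)$, where $j\le n$ and $P:\pure k$ uses $\{y_0,\ldots,y_j\}$ only below level $k$. Fix simple values for all other symbols in $\mathcal F$. Then there are simple $b_0,\ldots,b_n\in A(\pure k)$, with $\tr(b_0)(0)=s$, such that each $(j,P)\in\mathcal F$ satisfies the following requirement:
\begin{quote}
under $\vec y\mapsto\vec b$, the term $P$ does not represent an element with the same trace as $b_j$.
\end{quote}
\end{lem}

\begin{proof}
We use induction on $k$.

Let $k=1$, and write $P=L\theta$ as in the definition, so that each $\theta(v)$ is ground. A closed ground subterm affects a derivation of $\Downarrow$ only by becoming active. It must then have a value, and only this value matters afterwards. So if $P$ represents an element, that element is also represented by $L$ with each $v$ replaced by the value of $\theta(v)$, or by $0$ if there is none. Once $b_{j+1},\ldots,b_n$ are fixed, this leaves only countably many possibilities for the element, whatever $b_0,\ldots,b_j$ may be. Every element of $A(\pure1)=\N^\N$ is simple and is its own trace. We may therefore choose $b_n,\ldots,b_0$ in turn, each outside a countable set, and with $b_0(0)=s$.

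Now let $k\ge2$. We seek $b_i=\beta_i\circ\tr$ with each $\beta_i$ continuous. Say that two tuples of continuous functions \emph{agree below $l$} if they agree at all $\xi$ with $\xi(0)<l$.

\smallskip
\emph{Claim: given $(j,P)\in\mathcal F$, a tuple $\vec\beta$ and $l\in\N$, there are $m>l$ and a tuple $\vec\gamma$, agreeing with $\vec\beta$ below $l$, such that every tuple agreeing with $\vec\gamma$ below $m$ meets the requirement for $(j,P)$.}

\smallskip
The lemma follows from the claim. Start with the constant functions $s$ and with $l>\tr(d^{k-1}_0)(0)$, and treat the pairs of $\mathcal F$ in turn. On each clopen set $\{\xi\mid\xi(0)=i\}$ the tuples are eventually constant, so the limit is continuous, and it meets all the requirements.

To prove the claim, we may assume that $P$ represents some element for some tuple agreeing with $\vec\beta$ below $l$, as otherwise there is nothing to do. We may also assume that $\vec\beta$ is such a tuple. Let $\vec b$ be the corresponding elements, and let $F$ be the element represented by $P$.

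Take a fresh symbol $x:\pure{k-1}$. Consider all finite paths from $P\,x$, with arbitrary answers, whose entries use only symbols from $D$. There are countably many of them. By Lemma~\ref{lem-descent}, in each call $y_jP'$ made on them, $P'$ uses $x$ only below level $k-1$. Apply the induction hypothesis to these terms $P'$ and the single symbol $x$, keeping $\vec y$ fixed at $\vec b$. We obtain a simple $a=\alpha\circ\tr\in A(\pure{k-1})$ whose trace $\xi$ has $\xi(0)=l$, and such that under the valuation $\nu$ given by $\vec b$ and $a$,
\begin{equation}\label{eq-miss}
\text{no such $P'$ represents an element with trace $\xi$.}
\end{equation}

For $m>l$, let $U_m$ be the set of sequences agreeing with $\xi$ in the first $m$ places. Let $\vec\gamma^{\,m}$ be $\vec\beta$ with $\beta_j$ redefined to be $F(a)+1$ on $U_m$. This agrees with $\vec\beta$ below $l$. If the claim fails, then for each $m>l$ there is a tuple $\vec\beta^{\,m}$, agreeing with $\vec\gamma^{\,m}$ below $m$, that violates the requirement.

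Choose $m'\ge m$ so large that $a_m=\alpha\circ\pi_{m'}\circ\tr$ has its trace in $U_m$. Let $\nu_m$ be the valuation given by $\vec\beta^{\,m}$ and $x\mapsto a_m$. Since $a_m\in D_{k-1}$ and the requirement is violated, the value of $P\,x$ under $\nu_m$ is
\[ \beta^m_j(\tr(a_m))=F(a)+1\;. \]
Its value under $\nu$ is $F(a)$.

Now permit just the entries with symbols from $D$. By construction, $\beta^m_i\to\beta_i$ at every point, with the possible exception of the point $\xi$ when $i=j$. In view of (\ref{eq-miss}), all calls to the $y_i$ on permitted paths are safe. Calls to $x$ are safe because $\alpha\circ\pi_{m'}\to\alpha$ everywhere. All other symbols have fixed simple values. This contradicts Lemma~\ref{lem-stable}, and proves the claim.
\end{proof}

\subsection{The total recursor}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Suppose that a closed $\PCF^\Omega_k$ term $Q$ represents $\rec_{\pure{k+1}}$. Take symbols $g:\nat,\pure{k+1},\pure k\to\nat$ and $y_0,\ldots,y_n:\pure k$. Let $N$ be the normal form of
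\[ Q\;0\;g\;(n+1)\;y_n\;, \]
where $0\in A(\pure{k+1})$ and $n+1\in D_0$ are symbols denoting themselves. The height of $N$ is finite and independent of $n$, and we choose $n$ greater than this height.

Call $u$ a \emph{$g$-variable} if it is bound in a subterm of $N$ as in $g\,J\,(\lambda u.L)\,O$. Every bound variable of $N$ is a $g$-variable, or a recursion variable, or has level below $k$.

Consider all finite paths from $N$ whose entries use only symbols from $D\cup\{y_0,\ldots,y_n\}$. Let $\mathcal F$ consist of the pairs $(j,O)$, with $j\le n$, such that one of these paths makes a call $g\,J\,R\,O$, and $O$ uses $\{y_0,\ldots,y_j\}$ only below level $k$. This set is countable. Give $g$ the value $0$, take $b_0,\ldots,b_n$ from Lemma~\ref{lem-generic}, and let $\nu$ be the resulting valuation. The value of $N$ under $\nu$ is $0$.

For $j\le n$, call $g\,J\,R\,O$ a \emph{$j$-hit} if $J\nu\Downarrow j$ and $O\nu$ represents an element with the same trace as $b_j$. We permit the entries with symbols from $D$, and in addition the entry $R\,y_{j-1}$ at any $j$-hit with $j\ge1$.

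\smallskip
\emph{Claim: if a $j$-hit is made on a permitted path, and its origin has $t$ $g$-variables in scope, then $j\ge n-t$.}

\smallskip
We use induction on $t$. By Lemma~\ref{lem-trace}, the hit is $(g\,J\,R\,O)\theta$ for a subterm $g\,J\,R\,O$ of $N$ and an environment $\theta$. Let $u$ be a $g$-variable in scope. By part (ii) of that lemma, $\theta(u)$ is either in $D$, or is the symbol $y_{j'-1}$ supplied at an earlier $j'$-hit. The origin of this earlier hit has at most $t-1$ $g$-variables in scope, so $j'-1\ge n-t$.

In $O$, replace each free recursion variable $f$ by $\mu_f$, working from the innermost variable of the scope outwards. Then replace each free $g$-variable $u$ by the symbol $\theta(u)$. The resulting term $L$ satisfies $L\theta=O\theta$, and its free variables have level below $k$. Since the only $y_i$ in $N$ is $y_n$, the term $L$ contains no $y_i$ with $i<n-t$. If $j<n-t$, we would therefore have $(j,O\theta)\in\mathcal F$, and by the choice of $\vec b$ the call would not be a $j$-hit. This proves the claim.

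\smallskip
As $t<n$ always, no permitted path makes a $0$-hit. For $m\ge1$, define $G^m\in A$ by setting $G^m\,j\,F\,a=m$ if
\begin{itemize}
\item $j\le n$,
\item $\tr(a)$ and $\tr(b_j)$ agree in the first $m$ places, and
\item $j=0$ or $F(b_{j-1})=m$,
\end{itemize}
and $G^m\,j\,F\,a=0$ otherwise. By induction on $j\le n$ we have $\rec_{\pure{k+1}}\;0\;G^m\,(j+1)\,b_j=m$. So if $\nu_m$ is $\nu$ with $g\mapsto G^m$, then $N$ has the value $m$ under $\nu_m$.

However, every call on a permitted path is safe. Only calls $g\,J\,R\,O$ need attention, and for these we must ensure the value $0$. We use the entry $J$, with value $j$ say. If $j>n$, this is enough. If $j\le n$ and the call is not a $j$-hit, we add an entry $O\,d^{k-1}_i$ at which the traces differ, and take $m>i$. If it is a $j$-hit, then $j\ge1$. We add the permitted entry $R\,y_{j-1}$, and take $m$ greater than its value under $\nu$.

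By Lemma~\ref{lem-stable}, the value of $N$ under $\nu_m$ is $0$ for all large $m$. This contradiction completes the proof.
\end{proof}

\section{Related and future work}\label{sec-related}

\subsection{Sequential functionals}

The closest earlier work is Longley's \cite{Strict}. From it we take the plan of following a nested sequence of calls, the masking of outer calls by constant functions, and the principle that such a sequence cannot cross an interface of too small a type. Lemma~\ref{lem-trace} is a counterpart of the tracking of residuals in Section~4 of that paper. The functional $\Phi$ is Longley's higher-type version of an example of Berger \cite{Berger}. The new ingredient is the treatment of an interface whose type is exactly large enough. Such an interface can be crossed, but Lemma~\ref{lem-step}(ii) limits how often.

Section~7.3 of \cite{Strict} remarks that System~T does not help $\PCF_k$ to define $Y_{\pure{k+1}}$, and conjectures that recursors of level $k+1$ are not definable in $\PCF_k$. Both statements are special cases of Theorem~\ref{thm-A}, as is the separation of $Y_{\nat^{l+1}\to\nat}$ from $Y_{\nat^l\to\nat}$ left open there.

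The ordinal classification of types under retraction is also due to Longley \cite{Encod}. Theorem~\ref{thm-room} refines the non-embedding results of \cite{Encod} and \cite[Section 7.7]{LN}, and shares with the latter the strategy of descending from a call to its arguments. What we need beyond non-embedding is the weaker hypothesis of faithfulness, and the conclusion of eagerness.

\subsection{Total functionals}

Kleene \cite{Kleene} showed in effect that $\rec_{\pure1}$ is not $\mu$-computable over $\Full$. The corresponding fact for $\Ct$ derives from Bergstra \cite{Bergstra}; see also \cite[Corollary 6.3.33]{LN}. Longley \cite{Bar} proved that bar recursion is not computable over $\Ct$ in System~T with minimization. These results separate forms of iteration from general recursion, whereas Theorem~\ref{thm-B} separates each positive level of general recursion from the next.

The idea behind Lemma~\ref{lem-stable}, of inspecting only a countable part of a Kleene computation and altering the input elsewhere, comes from Tait's proof that the fan functional is not Kleene computable (see \cite{GH}). Traces on countable sets of finitary elements are a standard tool. Lemma~\ref{lem-generic} is in the spirit of the irreducible and non-obtainable functionals of Bergstra and Normann \cite{Bergstra,Normann80}.

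The totality condition in S8 is essential to Theorem~\ref{thm-B}. If programs are instead interpreted in the Scott model, every effective element of $\Ct$ has a $\PCF$-definable representative \cite{Normann00}, and $\PCF_1$ suffices for this \cite[Section 7.4]{Strict}.

\subsection{Further questions}

Lemma~\ref{lem-generic} uses non-computable elements, so our proof does not decide whether Theorem~\ref{thm-B} holds over the hereditarily effective operations. It would also be interesting to find the analogue of Theorem~\ref{thm-A} for call-by-value $\PCF$, and for languages with boolean or unit base types, where the retraction ordering on types would first have to be worked out.

\begin{thebibliography}{99}

\bibitem{AC} R.~Amadio and P.-L.~Curien, \emph{Domains and Lambda-Calculi}, Cambridge University Press, 1998.

\bibitem{Berger} U.~Berger, Minimisation vs.\ recursion on the partial continuous functionals, in \emph{In the Scope of Logic, Methodology and Philosophy of Science}, vol.~1, Kluwer, 2002.

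\bibitem{Bergstra} J.~A.~Bergstra, \emph{Computability and Continuity in Finite Types}, PhD thesis, Utrecht, 1976.

\bibitem{GH} R.~O.~Gandy and J.~M.~E.~Hyland, Computable and recursively countable functions of higher type, in \emph{Logic Colloquium '76}, North-Holland, 1977, 407--438.

\bibitem{Kleene} S.~C.~Kleene, Recursive functionals and quantifiers of finite types I, \emph{Trans.\ Amer.\ Math.\ Soc.} 91 (1959), 1--52.

\bibitem{Strict} J.~Longley, The recursion hierarchy for PCF is strict, \emph{Log.\ Methods Comput.\ Sci.} 14(3:8) (2018), 1--51. arXiv:1607.04611.

\bibitem{Encod} J.~Longley, The encodability hierarchy for PCF types, arXiv:1806.00344, 2018.

\bibitem{Bar} J.~Longley, Bar recursion is not computable via iteration, arXiv:1804.07277, 2018.

\bibitem{LN} J.~Longley and D.~Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{Milner} R.~Milner, Fully abstract models of typed $\lambda$-calculi, \emph{Theoret.\ Comput.\ Sci.} 4 (1977), 1--22.

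\bibitem{Normann80} D.~Normann, \emph{Recursion on the Countable Functionals}, Lecture Notes in Mathematics 811, Springer, 1980.

\bibitem{Normann00} D.~Normann, Computability over the partial continuous functionals, \emph{J.\ Symbolic Logic} 65 (2000), 1133--1142.

\bibitem{Plotkin} G.~D.~Plotkin, LCF considered as a programming language, \emph{Theoret.\ Comput.\ Sci.} 5 (1977), 223--255.

\bibitem{Tait} W.~W.~Tait, Infinitely long terms of transfinite type, in \emph{Formal Systems and Recursive Functions}, North-Holland, 1965, 176--185.

\end{thebibliography}

\end{document}
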